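\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\im}{\imath}
\newcommand{\jm}{\jmath}
\newcommand{\id}{\mathrm{id}}

\title[Q-data and the inverse quantum Cartan matrix]
{A short proof of the Q-datum formula for the inverse of the quantum Cartan matrix}
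\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Oh expressed the inverse of the quantum Cartan matrix of a complex simple Lie algebra
through the generalized Coxeter element of an arbitrary Q-datum.
We give a short, self-contained proof of their formula.
Reading the repetition quiver one height at a time produces a sequence of Weyl group elements
on which the generalized Coxeter element acts as a shift.
The resulting weights form a two-sided series annihilated by the quantum Cartan matrix,
and the formula follows by cutting this series in half.
The argument treats all types together and uses neither reduced words nor twisted adapted classes.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{}
Let $C(z)$ be the quantum Cartan matrix of a complex finite-dimensional simple Lie algebra $\g$.
The coefficients $\tc_{ij}(u)$ of the expansion of $C(z)^{-1}$ at $z=0$
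enter both the quantum Grothendieck ring and the R-matrices of the untwisted quantum affine algebra of $\g$.
In simply-laced type, Hernandez and Leclerc \cite[Proposition 2.1]{HL15}
expressed these coefficients through the powers of a Coxeter element.

Fujita and Oh \cite{FO} extended this to all types.
They obtain $\g$ by folding a simply-laced diagram $\Delta$ along an automorphism $\sigma$.
To a \emph{Q-datum} $\calQ=(\Delta,\sigma,\xi)$ they attach a \emph{generalized Coxeter element}
$\tau_\calQ\in\sfW\sigma$, where $\sfW$ is the Weyl group of $\Delta$.
Their formula \cite[Theorem 3.8]{FO} states that
\begin{equation}\label{eq: intro}
\tc_{ij}(u)=\bigl(\varpi_\im,\ \tau_\calQ^{(u+\xi_\jm-\xi_\im-d_i)/2}(1-\tau_\calQ^{d_j})\varpi_\jm\bigr)
\qquad (u\ge 0)
\end{equation}
for every Q-datum and all vertices $\im,\jm$ of $\Delta$ lying over $i,j$.
The right hand side is read as $0$ if the exponent is not an integer.

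\subsection{}
The proof in \cite{FO} builds on the twisted adapted classes of Oh and Suh \cite{OS19}.
It determines how $\tau_\calQ$ changes under reflections of $\calQ$,
and derives an additive property of roots.
It then shows that the right hand side of \eqref{eq: intro} is independent of all choices,
and establishes a duality exchanging $i$ and $j$.
The remaining low-degree coefficients are checked in separate cases,
and type $\mathsf{G}_2$ is finished by inverting the matrix explicitly.

Canesin \cite{Canesin} later reproved the additive property with a Ginzburg dg algebra,
and reinterpreted \eqref{eq: intro} in terms of an Euler form.
Fujita and Murakami \cite{FM1,FM2} used generalized preprojective algebras to obtain different inversion formulas,
which involve a braid group action on a deformed root lattice of $\g$ itself.
We know of no second proof of \eqref{eq: intro} in non-simply-laced type.

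\subsection{}
In this paper we prove \eqref{eq: intro}, for every Q-datum, directly from the definitions.
There are two steps.

Let $v_t$ be the product of the commuting simple reflections that sit at height $t$ in the repetition quiver.
The first step (Proposition~\ref{prop: shift}) constructs $g_t\in\sfW$ $(t\in\Z)$ with
\[
g_{t-1}=g_tv_t,\qquad \tau_\calQ\, g_t=g_{t-2}\,\sigma,\qquad g_{\xi_\im}\varpi_\im=\varpi_\im .
\]
It only requires moving commuting reflections past each other.

In the second step we work with the weights $g_t\varpi_\im$, in place of the roots used in \cite{FO}.
The identity $\alpha_\im=2\varpi_\im-\sum_{\kappa\sim\im}\varpi_\kappa$ says that their generating series is annihilated by $C(z)$.
The identity $(g_t\varpi_\im,g_t\alpha_\jm)=\delta_{\im,\jm}$ gives all the needed initial values at once.
Splitting the series into its positive and negative halves then yields a column of $C(z)^{-1}$.
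Thus we verify $C(z)\tC(z)=1$, whereas \cite{FO} verifies $\tC(z)C(z)=1$.
On our side the initial values fill a window of exactly the width that the recursion needs,
so no coefficients are left to check.

\subsection{}
Several ingredients have precedents.
Grouping commuting reflections into layers goes back to Steinberg's bipartite Coxeter elements \cite{Steinberg},
and Lemma~\ref{lem: cut}~(2) is the usual factorization of a heap along an order ideal \cite{Viennot}.
For $\sigma=\id$, Kirillov and Thind \cite{KT} regard a Coxeter element as the translation of a periodic
Auslander--Reiten quiver, and Yang and Zelevinsky \cite{YZ} study the orbits of fundamental weights under a Coxeter element.
Linear relations among such weights also occur, as intermediate steps, in the proof of \cite[Theorem 2.41]{FO}
and in \cite[\S 1.5]{FM2}.
What we contribute is Proposition~\ref{prop: shift} and the resulting route to \eqref{eq: intro}.

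\subsection{Organization}
Section~\ref{sec: Q-data} gives the definitions and constructs the elements $g_t$.
Section~\ref{sec: Cartan} states and proves the formula.

\begin{convention}
Statements of \cite{FO} are numbered as in the arXiv version, whose introduction is unnumbered.
We take definitions from that paper, but no results.
\end{convention}

\section{Q-data and generalized Coxeter elements}\label{sec: Q-data}

This section recalls the definition of $\tau_\calQ$ and realizes this element as a shift.

\subsection{Basic notation}

Let $\Delta$ be a Dynkin diagram of type $\mathsf{ADE}$, with vertex set $\Delta_0$ and adjacency relation $\sim$.
Its weight lattice $\sfP$ has the basis $(\varpi_\im)_{\im\in\Delta_0}$,
and its simple roots are $\alpha_\im=2\varpi_\im-\sum_{\kappa\sim\im}\varpi_\kappa$.
The Weyl group $\sfW$ is generated by the reflections $s_\im$,
where $s_\im\varpi_\jm=\varpi_\jm-\delta_{\im,\jm}\alpha_\im$.
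Two reflections $s_\im,s_\jm$ commute unless $\im\sim\jm$.

Let $\sigma$ be an automorphism of $\Delta$, of order $r$, which sends no vertex to a neighbour.
It acts on $\sfP$ by $\sigma\varpi_\im=\varpi_{\sigma(\im)}$, so that $\sigma s_\im\sigma^{-1}=s_{\sigma(\im)}$.
The symmetric form given by $(\varpi_\im,\alpha_\jm)=\delta_{\im,\jm}$ is invariant under $\sfW$ and $\sigma$.

Write $I$ for the set of $\sigma$-orbits in $\Delta_0$.
For $i\in I$ and $\im\in i$, put $d_i=d_\im:=|i|\in\{1,r\}$.
We write $i\sim j$ if some vertex of $i$ is adjacent to some vertex of $j$.
Set $c_{ii}:=2$, $c_{ij}:=-\lceil d_j/d_i\rceil$ for $i\sim j$, and $c_{ij}:=0$ otherwise.
Then $(c_{ij})$ is the Cartan matrix of a simple Lie algebra $\g$.
The case $\sigma=\id$ gives the types $\mathsf{ADE}$. The other cases are
\[
(\Delta,r)=(\mathsf{A}_{2n-1},2),\quad(\mathsf{D}_{n+1},2),\quad(\mathsf{E}_6,2),\quad(\mathsf{D}_4,3),
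\]
and give $\mathsf{B}_n$, $\mathsf{C}_n$, $\mathsf{F}_4$, $\mathsf{G}_2$.
As the diagrams show, $\sigma$ always fixes a vertex, and
\begin{equation}\label{eq: neighbours}
\text{if $i\sim j$, then each $\im\in i$ has exactly $-c_{ij}$ neighbours in $j$.}
\end{equation}

\subsection{Q-data}

\begin{definition}[{\cite[Definition 2.5]{FO}}]
A \emph{Q-datum} for $\g$ is a triple $\calQ=(\Delta,\sigma,\xi)$ in which
$\xi\colon\Delta_0\to\Z$ has the following properties.
\begin{itemize}
\item[(H1)] If $\im\sim\jm$ and $d_\im=d_\jm$, then $|\xi_\im-\xi_\jm|=d_\im$.
\item[(H2)] If $\{\im\}\sim j$ and $d_j=r>1$, then there is a unique $\jm\in j$ with
$|\xi_\im-\xi_\jm|=1$ and $\xi_{\sigma^l(\jm)}=\xi_\jm-2l$ for $0\le l<r$.
\end{itemize}
\end{definition}

We fix a Q-datum $\calQ$ from now on.
The congruences below are those of \cite[Lemma 2.9]{FO}.

\begin{lemma}\label{lem: parity}
\leavevmode
\begin{enumerate}
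\item If $\im\sim\jm$ and $m=\min(d_\im,d_\jm)$, then
$\xi_\im-\xi_\jm\equiv m\pmod{2m}$ and $\xi_\im<\xi_\jm+2d_\jm$.
\item We have $\xi_{\sigma(\im)}\equiv\xi_\im-2\pmod{2d_\im}$ for all $\im\in\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d_\im=d_\jm$, this is immediate from (H1).
If $d_\im<d_\jm$, then (H2) shows that $\xi_\im-\xi_\jm$ is odd and that $-2d_\im<\xi_\im-\xi_\jm<2d_\jm$.
This gives the claim for both $(\im,\jm)$ and $(\jm,\im)$.

(2) The claim is trivial for a fixed vertex, and follows from (H2) for a non-fixed neighbour of a fixed vertex.
By (1), the class of $\xi_{\sigma(\im)}-\xi_\im$ modulo $2r$ is the same for two adjacent non-fixed vertices.
This suffices, because $\Delta$ is connected and has a fixed vertex.
\end{proof}

\subsection{Repetition quiver}

We only need the vertex set of the repetition quiver, which is
\[
\hD:=\{(\im,p)\in\Delta_0\times\Z\mid p\equiv\xi_\im \pmod{2d_\im}\}.
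\]
We call $(\im,p)\in\hD$ a \emph{point} with \emph{row} $\im$ and \emph{height} $p$,
and say that it lies \emph{over} $i$ if $\im\in i$.
Lemma~\ref{lem: parity} has two consequences.
\begin{itemize}
\item[(R1)] The heights of points in adjacent rows $\im,\jm$ differ by an odd multiple of $\min(d_\im,d_\jm)$.
In particular, they are distinct.
\item[(R2)] The map $S(\im,p):=(\sigma(\im),p-2)$ permutes $\hD$, and the points over a given $i\in I$ form a single $S$-orbit.
Hence the height maps these points bijectively onto $\xi_\im+2\Z$, for any $\im\in i$.
\end{itemize}
To see that there is a single orbit, note that $S$ permutes the rows in $i$ cyclically,
while $S^{d_i}$ moves each of their points one step down its row.

For a finite set $X\subset\hD$, let $w[X]\in\sfW$ be the product of the reflections $s_\im$ for $(\im,p)\in X$,
written from left to right in order of decreasing height.
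Factors of equal height commute by (R1).
The arrows of the repetition quiver increase the height, so this order is a compatible reading,
and $w[X]$ is the element of \cite[Definition 2.16]{FO}.
Put $v_t:=w[\{\text{points of height }t\}]$. Clearly
\begin{equation}\label{eq: equivariance}
\sigma\,w[X]=w[SX]\,\sigma,\qquad\text{and in particular}\qquad \sigma v_t=v_{t-2}\,\sigma .
\end{equation}

\subsection{Generalized Coxeter elements}

For $i\in I$, let $i^\circ$ be the vertex of $i$ at which $\xi$ is largest. It is unique by (R2).

\begin{definition}[{\cite[Definition 2.33]{FO}}]
The \emph{generalized Coxeter element} of $\calQ$ is
\[
\tau_\calQ:=w[X']^{-1}\,w[X^\circ]\,\sigma\,w[X'],
\]
where $X^\circ:=\{(i^\circ,\xi_{i^\circ})\mid i\in I\}$ and
$X':=\{(\sigma(i^\circ),p)\in\hD\mid i\in I,\ \xi_{\sigma(i^\circ)}<p\le\xi_{i^\circ}-2\}$.
\end{definition}

The next proposition contains everything that we shall need to know about $\tau_\calQ$.

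\begin{proposition}\label{prop: shift}
There are elements $g_t\in\sfW$ $(t\in\Z)$ such that, for all $t\in\Z$ and $\im\in\Delta_0$,
\[
\text{\rm(a)}\ \ g_{t-1}=g_tv_t,\qquad
\text{\rm(b)}\ \ \tau_\calQ\,g_t=g_{t-2}\,\sigma,\qquad
\text{\rm(c)}\ \ g_{\xi_\im}\varpi_\im=\varpi_\im .
\]
\end{proposition}

The proof rests on a lemma about the two sets
\[
L:=\{(\im,p)\in\hD\mid p\le\xi_\im\},\qquad
L^\circ:=\{(\im,p)\in\hD\mid p\le\xi_{i^\circ},\text{ where }\im\in i\}.
\]

\begin{lemma}\label{lem: cut}
\leavevmode
\begin{enumerate}
\item We have $L^\circ=\bigcup_{l\ge0}S^lL$, \ $X^\circ=L^\circ\setminus SL^\circ$, and $X'=L^\circ\setminus L$.
\item If $M\in\{L,L^\circ\}$, then $w[X]=w[X\setminus M]\,w[X\cap M]$ for every finite $X\subset\hD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The highest point of $L$ over $i$ is $(i^\circ,\xi_{i^\circ})$, so (R2) gives the first two equalities.
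For the third, consider the points over $i$, and note that neither side meets the row $i^\circ$.
If $d_i=2$, the only other row is $\sigma(i^\circ)$, and there $p\le\xi_{i^\circ}$ is equivalent to $p\le\xi_{i^\circ}-2$.
If $d_i=3$, then $i$ is adjacent to a fixed vertex, and by (H2) neither side has a point over $i$.

(2) Call a set $M\subset\hD$ \emph{closed} if, together with any point, it contains all lower points of the adjacent rows.
The set $L$ is closed. Indeed, let $(\im,p)\in L$ and $(\jm,s)\in\hD$ with $\jm\sim\im$ and $s<p$.
Then $s<\xi_\im<\xi_\jm+2d_\jm$ by Lemma~\ref{lem: parity}, and so $s\le\xi_\jm$.
Closedness is preserved by $S$ and by unions, so $L^\circ$ is closed as well.

Now suppose that a point of $X\cap M$ precedes a point of $X\setminus M$ in the product $w[X]$.
By closedness and (R1), their rows are not adjacent, so the two factors commute.
We may therefore move all the factors coming from $X\cap M$ to the right.
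\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: shift}]
Adding a constant to $\xi$ translates all heights and leaves $\tau_\calQ$ unchanged,
so we may assume that $\xi\le0$.
Let $H\supset L^\circ$ be the set of points of height $\le0$, and consider the finite sets
$A:=H\setminus L$ and $A^\circ:=H\setminus L^\circ$.
Put $g_0:=w[A]^{-1}$, and define the other $g_t$ by (a).

We prove (b). By \eqref{eq: equivariance}, replacing $t$ with $t-1$ multiplies both sides on the right by $v_t$.
It is thus enough to treat $t=0$, that is, to show
\begin{equation}\label{eq: conjugation}
w[A]\,\tau_\calQ=v_0v_{-1}\,\sigma\,w[A].
\end{equation}
Lemma~\ref{lem: cut} with $M=L^\circ$ gives
\[
w[A]=w[A^\circ]\,w[X'],\qquad w[H\setminus SL^\circ]=w[A^\circ]\,w[X^\circ].
\]
On the other hand, $H\setminus SL^\circ$ consists of all the points of height $0$ or $-1$,
followed by the points of $SH\setminus SL^\circ=SA^\circ$.
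Hence $w[A^\circ]\,w[X^\circ]=v_0v_{-1}\,w[SA^\circ]$, and
\[
w[A]\,\tau_\calQ=w[A^\circ]\,w[X^\circ]\,\sigma\,w[X']
=v_0v_{-1}\,\sigma\,w[A^\circ]\,w[X']=v_0v_{-1}\,\sigma\,w[A].
\]

We prove (c). Let $B$ be the set of all points whose height $p$ satisfies $\xi_\im<p\le0$,
so that $g_{\xi_\im}=w[A]^{-1}w[B]$. We have
\[
w[A]=w[A\cap B]\,w[A\setminus B],\qquad w[B]=w[A\cap B]\,w[B\setminus A].
\]
The first equality holds because the factors are ordered by height,
and the second is Lemma~\ref{lem: cut}~(2) with $M=L$.
Thus $g_{\xi_\im}=w[A\setminus B]^{-1}\,w[B\setminus A]$.
Since $A$ and $B$ have the same points in the row $\im$, this product does not involve $s_\im$.
It therefore fixes $\varpi_\im$.
\end{proof}

\begin{example}\label{ex: B3}
Take $\g$ of type $\mathsf{B}_3$, so that $\Delta=\mathsf{A}_5$ and $\sigma(\im)=6-\im$,
and let $\xi=(-6,-4,-3,-2,0)$.
Then $X^\circ=\{(5,0),(4,-2),(3,-3)\}$ and $X'=\{(1,-2)\}$, whence $\tau_\calQ=s_1s_5s_4s_3s_5\sigma$.
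Moreover $v_0=s_2s_5$, $v_{-1}=s_3$ and $w[A]=s_2s_3s_1$.
Both sides of \eqref{eq: conjugation} equal $s_2s_5s_3s_4s_3s_5\sigma$.
\end{example}

\section{Inverse of quantum Cartan matrices}\label{sec: Cartan}

This section deduces the formula \eqref{eq: intro} from Proposition~\ref{prop: shift}.

\subsection{Quantum Cartan matrix}

Put $[n]_z:=(z^n-z^{-n})/(z-z^{-1})$.
The \emph{quantum Cartan matrix} $C(z)$ of $\g$ has the entries
$C_{ii}(z):=z^{d_i}+z^{-d_i}$ and $C_{ik}(z):=[c_{ik}]_z$ for $i\ne k$.
It satisfies $C(z^{-1})=C(z)$, and it is invertible over $\Q(z)$ because $C(1)$ is invertible.
We write $\tC_{ij}(z)=\sum_{u\in\Z}\tc_{ij}(u)z^u\in\Q(\!(z)\!)$ for the entries of its inverse, expanded at $z=0$.

For $i\sim k$, the definition can be rewritten as
\begin{equation}\label{eq: off-diagonal}
\begin{gathered}
z^{d_k}C_{ik}(z)=-\sum_{a\in N_{ik}}z^a,\\
N_{ik}:=\{a\mid 0<a<2d_k,\ \text{$a$ is an odd multiple of $\min(d_i,d_k)$}\}.
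\end{gathered}
\end{equation}
Indeed, $N_{ik}$ is $\{d_k\}$ if $d_k\le d_i$, and $\{1,3,\dots,2r-1\}$ otherwise.
Note that $|N_{ik}|=-c_{ik}$.

\subsection{The combinatorial formula}

For $\jm\in\Delta_0$, put $\gamma^\calQ_\jm:=(1-\tau_\calQ^{d_\jm})\varpi_\jm$.

\begin{theorem}[cf.~{\cite[Theorem 3.8]{FO}}]\label{thm: main}
Let $\calQ$ be any Q-datum for $\g$, let $i,j\in I$, and let $\im\in i$, $\jm\in j$.
Then $\tc_{ij}(u)=0$ for $u<d_i$, and for every $u\in\Z$ we have
\begin{equation}\label{eq: main}
\tc_{ij}(u)-\tc_{ij}(-u)=
\begin{cases}
\bigl(\varpi_\im,\ \tau_\calQ^{(u+\xi_\jm-\xi_\im-d_i)/2}\gamma^\calQ_\jm\bigr)
&\text{if $u+\xi_\jm-\xi_\im-d_i$ is even},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
In particular, the right hand side equals $\tc_{ij}(u)$ for all $u\ge0$.
\end{theorem}

Choose elements $g_t$ as in Proposition~\ref{prop: shift}.
For $i\in I$ and $p\in\Z$, define
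\[
\lambda_i(p):=\begin{cases}
g_p\varpi_\im&\text{if $(\im,p)$ is a point over $i$},\\
0&\text{if there is no point of height $p$ over $i$}.
\end{cases}
\]
This is unambiguous by (R2). The following lemma collects the properties of these weights.

\begin{lemma}\label{lem: weights}
Let $(\im,p)$ be a point over $i\in I$.
\begin{enumerate}
\item We have $\lambda_i(\xi_\im-2l)=\tau_\calQ^{\,l}\varpi_\im$ for all $l\in\Z$.
\item We have $\lambda_i(p)=g_t\varpi_\im$ whenever $p\le t<p+2d_i$.
\item We have $\lambda_i(p)-\lambda_i(p-2d_i)=g_p\alpha_\im$.
\item The formal series $\Lambda_k(z):=\sum_{s\in\Z}\lambda_k(s)z^{s+d_k}$ satisfy
$\sum_{k\in I}C_{ik}(z)\Lambda_k(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (c) and (b) of Proposition~\ref{prop: shift}, we have
$\tau_\calQ^{\,l}\varpi_\im=\tau_\calQ^{\,l}g_{\xi_\im}\varpi_\im=g_{\xi_\im-2l}\,\varpi_{\sigma^l(\im)}$.
Since $(\sigma^l(\im),\xi_\im-2l)$ is a point over $i$, this proves (1).

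The factors of $v_t$ commute, so $v_t\varpi_\im$ is $\varpi_\im-\alpha_\im$ if $(\im,t)\in\hD$, and $\varpi_\im$ otherwise.
By (a), the difference $g_t\varpi_\im-g_{t-1}\varpi_\im$ is accordingly $g_t\alpha_\im$ or $0$.
This proves (2) and (3).

By \eqref{eq: off-diagonal}, assertion (4) says that for all $s\in\Z$ we have
\begin{equation}\label{eq: mesh}
\lambda_i(s)+\lambda_i(s-2d_i)=\sum_{k\sim i}\ \sum_{a\in N_{ik}}\lambda_k(s-a).
\end{equation}
If there is no point of height $s$ over $i$, then every term vanishes for parity reasons, by (R1) and (R2).
So we may assume that $s$ is the height $p$ of our point $(\im,p)$.
By (3), the left hand side is then
\[
g_p(2\varpi_\im-\alpha_\im)=\sum_{\kappa\sim\im}g_p\varpi_\kappa .
\]
Fix $k\sim i$. For a neighbour $\kappa\in k$ of $\im$,
let $(\kappa,p-a_\kappa)$ be the point of its row with $0\le a_\kappa<2d_k$.
Then $g_p\varpi_\kappa=\lambda_k(p-a_\kappa)$ by (2), and $a_\kappa\in N_{ik}$ by (R1).
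The map $\kappa\mapsto a_\kappa$ is injective by (R2), and hence onto $N_{ik}$ by \eqref{eq: neighbours}.
This proves \eqref{eq: mesh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $j$ and $\jm\in j$, and let $i$ vary. Put $t:=\xi_\jm$ and
\[
\eta_i(u):=\bigl(\lambda_i(t+u-d_i),\ \gamma^\calQ_\jm\bigr)\qquad(i\in I,\ u\in\Z).
\]
By Lemma~\ref{lem: weights}~(1) and the invariance of the form,
$\eta_i(u)$ is the right hand side of \eqref{eq: main}, for any choice of $\im\in i$.

By Lemma~\ref{lem: weights}~(1) and (3), we have
$\gamma^\calQ_\jm=\lambda_j(t)-\lambda_j(t-2d_j)=g_t\alpha_\jm$.
If $(\kappa,p)$ is a point over $i$ with $t-2d_i<p\le t$, then Lemma~\ref{lem: weights}~(2) gives
\[
\bigl(\lambda_i(p),\gamma^\calQ_\jm\bigr)=(g_t\varpi_\kappa,g_t\alpha_\jm)=\delta_{\kappa,\jm}.
\]
The only point in the row $\jm$ with $t-2d_j<p\le t$ is $(\jm,t)$. Therefore
\begin{equation}\label{eq: initial}
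\eta_i(u)=\delta_{i,j}\,\delta_{u,d_i}\qquad\text{for }-d_i<u\le d_i .
\end{equation}

Now consider the series
\[
E_i^+(z):=\sum_{u\ge d_i}\eta_i(u)z^u,\qquad E_i^-(z):=\sum_{u\le-d_i}\eta_i(u)z^u .
\]
By \eqref{eq: initial}, their sum is the whole series
$\sum_{u\in\Z}\eta_i(u)z^u=z^{-t}(\Lambda_i(z),\gamma^\calQ_\jm)$.
Hence Lemma~\ref{lem: weights}~(4) yields
\begin{equation}\label{eq: split}
\sum_{k\in I}C_{ik}(z)E_k^+(z)=-\sum_{k\in I}C_{ik}(z)E_k^-(z).
\end{equation}
The exponents occurring in $C_{ik}(z)$ lie between $-d_k$ and $d_k$,
and strictly so for $k\ne i$ by \eqref{eq: off-diagonal}.
Thus the left hand side of \eqref{eq: split} contains no negative power of $z$
and has constant term $\eta_i(d_i)=\delta_{i,j}$,
while the right hand side contains no positive power of $z$.
Both sides are therefore equal to $\delta_{i,j}$.

This holds for every $i$, so $E_i^+(z)=\tC_{ij}(z)$.
Since $C(z^{-1})=C(z)$, we also get $E_i^-(z^{-1})=-\tC_{ij}(z)$.
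Comparing coefficients, we find that $\tc_{ij}(u)=0$ for $u<d_i$
and that $\eta_i(u)=\tc_{ij}(u)-\tc_{ij}(-u)$ for all $u\in\Z$.
\end{proof}

\begin{example}
We continue Example~\ref{ex: B3}, labelling each orbit by its smallest vertex.
For $l=0,\dots,4$, the roots $\tau_\calQ^{\,l}\gamma^\calQ_3$ are
\[
\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_2,\qquad\alpha_3+\alpha_4,\qquad\alpha_1+\alpha_2,\qquad\alpha_3,
\]
and $\tau_\calQ^5\gamma^\calQ_3=-\gamma^\calQ_3$.
Theorem~\ref{thm: main} with $\im=1$ and $\jm=3$ says that, for $l\ge1$,
the number $\tc_{13}(2l-1)$ is the coefficient of $\alpha_1$ in $\tau_\calQ^{\,l}\gamma^\calQ_3$.
Hence $\tC_{13}(z)=z^5/(1+z^{10})$, in agreement with the closed formula for type $\mathsf{B}_n$ in \cite[\S 3.3]{FO}.
\end{example}

\begin{remark}
The independence of the right hand side of \eqref{eq: main} from $\calQ$, $\im$ and $\jm$
is a preliminary step in \cite[Lemma 3.6]{FO}. Here it is a consequence of the theorem.
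The case $u<0$ of \eqref{eq: main} is not new, as it also follows from \cite[Theorem 3.8, Lemmas 3.4 and 3.9]{FO}.
Our proof uses neither the order of $\tau_\calQ$ nor the positivity of any root.
Those facts are needed only for the periodicity and sign properties deduced from the formula in \cite[Corollary 3.10]{FO},
which we do not reprove.
\end{remark}

\end{document}
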